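\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Extr}{\operatorname{Extr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The Dirichlet problem for a finite set of gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dacorogna and Marcellini asked whether the inclusion $Du\in K$ has a Lipschitz solution whenever the gradient of the boundary datum lies in the interior of the quasiconvex hull of $K$. We show that the answer is negative for $m\times n$ matrices, for all $m,n\geq 2$, and that it remains negative for the lamination convex hull. For $2\times 2$ matrices our set has six points, which is the least possible number.

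We obtain the hull as a finite complex whose extremal points lie in $K$, and then remove from $K$ the points that an exact solution cannot use. Iterating the removal we also find, for $m+n\geq 5$, finite sets whose rank one convex hull has interior points although every solution of $Du\in K$ is affine.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Dirichlet problem
\begin{equation}\label{eq:D}
Du\in K\ \text{ a.e. in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega .
\end{equation}
Here $K\subset\R^{m\times n}$ is closed, $\Omega\subset\R^n$ is bounded, open and not empty, and $u,\varphi:\overline\Omega\to\R^m$ are Lipschitz. A compact set $K$ has a lamination convex, a rank one convex, a quasiconvex and a polyconvex hull,
\begin{equation}\label{eq:chain}
K^{lc}\subset K^{rc}\subset K^{qc}\subset K^{pc},
\end{equation}
whose definitions we recall in section \ref{sec:complexes}. For affine $\varphi$, the condition $D\varphi\in K^{qc}$ is necessary for \eqref{eq:D}, and it is equivalent to the existence of approximate solutions. General references are \cite{Dac,Kir03,KMS}.

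For scalar functions all the hulls equal the convex hull, and an affine datum with $D\varphi\in\inte\co K$ always admits an exact solution (\cite{Cel,Fri,DM97}). The corresponding statement for maps would be:
\begin{equation}\label{eq:Q}
D\varphi\in\inte K^{qc}\quad\Longrightarrow\quad\text{problem \eqref{eq:D} has a solution.}
\end{equation}
Whether \eqref{eq:Q} holds is a question of Dacorogna and Marcellini (see \cite{DM97} and the open problems in the first chapter of \cite{DM99}). In their setting $K$ is the common zero set of finitely many quasiconvex functions.

The known existence theorems all have an additional hypothesis, which lets one approach $K$ from inside the hull. It may be an in-approximation (\cite{Gro,MS}), the relaxation property (\cite{DM99}), a reduction property (\cite{MSy}) or the stability condition of Kirchheim (\cite{Kir01,Kir03}). A recent account of the method can be found in \cite{KMSX}.

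For finite sets, much is known about exact solutions. Two matrices with a rank one connection give only simple laminates (\cite{BJ87}). Four matrices without rank one connections give only affine maps (\cite{CK}), even when they form a $T_4$ configuration and have a nontrivial hull. Five such matrices can give nonaffine solutions (Kirchheim and Preiss, see \cite{Kir03}, and \cite{FS}). None of this decides \eqref{eq:Q}. In the rigid examples an affine relation among the minors holds on $K$, and that relation both drives the proof of rigidity and forces the hull to have empty interior. We know of no earlier example in which $K^{rc}$ has interior points and \eqref{eq:D} has no solution for them.

Let $E_{ij}$ be the elementary matrices. For $t\geq1$ we put $A_t=\diag(1,t)$ and
\[
K_t=\{0,\ E_{11},\ E_{12},\ E_{21},\ E_{22},\ A_t\}\subset\R^{2\times2}.
\]
We also need the open set
\[
U=\left\{\begin{pmatrix}a&c\\ d&b\end{pmatrix}:\ 
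\begin{array}{l} a,b,c,d\in(0,1),\quad cd<ab,\\ c+d+cd<(1-a)(1-b)\end{array}\right\},
\]
which contains, for instance, the matrix with $a=b=1/5$ and $c=d=1/10$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.4]
\fill[gray!25] (0,0) rectangle (1,1);
\draw (0,0) rectangle (1,1);
\draw[thick] (1,0)--(1,1.8);
\fill (0,0) circle (1.2pt) node[left] {$0$};
\fill (1,0) circle (1.2pt) node[right] {$E_{11}$};
\fill (0,1) circle (1.2pt) node[left] {$E_{22}$};
\fill (1,1.8) circle (1.2pt) node[right] {$A_t$};
\draw[fill=white] (1,1) circle (1.2pt) node[right] {$I$};
\end{tikzpicture}
\caption{The diagonal matrices in the hull of $K_t$.}
\end{figure}

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^2$ be bounded, open and not empty.
\begin{enumerate}
\item For every $t\geq 1$, the four hulls of $K_t$ are equal to $\overline U\cup[I,A_t]$, and their interior is $U$.
\item If $t=1$, problem \eqref{eq:D} has a solution for every affine $\varphi$ with $D\varphi\in U$.
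\item If $t>1$, problem \eqref{eq:D} has no solution for any Lipschitz $\varphi$ with $D\varphi\in U$ a.e.
\end{enumerate}
\end{thm}

So \eqref{eq:Q} is false, and it is false with the smallest of the four hulls in place of $K^{qc}$. Moreover, solvability is not determined by the interior of the hull. Fewer than six matrices cannot give an example (remark \ref{rem:six}). The construction extends to all dimensions, and it fits the setting of \cite{DM99} with just two convex equations:

\begin{cor}\label{cor:all}
For all $m,n\geq2$ there is a finite set $K\subset\R^{m\times n}$ such that:
\begin{enumerate}
\item $K^{lc}=K^{pc}$, and this set has interior points.
\item Problem \eqref{eq:D} has no solution if $D\varphi\in\inte K^{qc}$ a.e.
\item $K=\{F_1=F_2=0\}$ for two convex functions $F_1,F_2$ that are negative on $\inte K^{qc}$.
\end{enumerate}
\end{cor}

Our second theorem shows that the hull can be as large as one likes, and that the obstruction need not come from the boundary values. We call a set \emph{discrete} if it has finitely many points in each ball, and \emph{rigid} if every Lipschitz map on a connected open set with $Du\in K$ a.e.\ is affine.

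\begin{thm}\label{thm:rigid}
Let $m,n\geq 2$.
\begin{enumerate}
\item There is a discrete set $K$ with $K^{lc}=\R^{m\times n}$ such that, for affine $\varphi$, problem \eqref{eq:D} has a solution only if $D\varphi\in K$.
\item If $m+n\geq5$, there is a discrete rigid set $K\subset\R^{m\times n}$ such that every bounded set is contained in the rank one convex hull of a finite subset of $K$. In particular, there are finite rigid sets whose rank one convex hull has interior points.
\end{enumerate}
\end{thm}

We follow the scheme that Angulo and Garc\'ia-Guti\'errez \cite{AG} use for $2+1$ convex hulls. They bound a hull from inside by a finite complex whose extremal points are in $K$, and from outside by a local rule that cuts off one extremal piece after another. (Exact hulls of finite sets of triangular matrices are studied in \cite{MR}.) We keep the first half of the scheme. In the second half we change the rule: ours holds for exact solutions only, and it removes points of $K$ itself. In a complex, a corner ceases to be extremal as soon as a segment passes through it. Thus a solid body can be supported by thin arms, like the arm $[I,A_t]$ in the figure. We prove that an exact solution which uses such an arm at one point must use it along a whole chord of $\Omega$.

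In section \ref{sec:complexes} we compute the hull of $K_t$, and in section \ref{sec:inner} we solve the problem for $t=1$. Section \ref{sec:chords} contains the removal rule. In section \ref{sec:layers} we iterate it and prove the results stated above. Section \ref{sec:conclusions} discusses a consequence and the questions that are left.

\subsection{Sources of the tools}
Lemma \ref{lem:complex}(1) is \cite[Lemma 2.6]{AG} for the full rank one cone. Earlier forms of this Krein--Milman principle are in \cite{MP,Kir03,KMS}. The four point set in example \ref{ex:tartar} is the classical one of \cite{Tar}. Projective changes of variables in matrix space appear in \cite{CK}, and the flow in section \ref{sec:inner} imitates the contraction of the totally nonnegative Grassmannian used in \cite{GKL}. For level curves of Lipschitz functions in general, see \cite{ABC}. Corollary \ref{cor:dichotomy} can be seen as a degenerate relative of the fact that the gradient of a nonconstant quasiregular map vanishes only on a null set, which is applied to sets of gradients in \cite{BJ15}.

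\section{Complexes and the hull of $K_t$}\label{sec:complexes}

A \textbf{rank one segment} is a segment $[X,Y]$ with $\operatorname{rank}(X-Y)=1$. The set $K^{lc}$ is the smallest set that contains $K$ and contains every rank one segment whose endpoints it contains. For compact $K$, the sets $K^{rc}$, $K^{qc}$ and $K^{pc}$ consist of the matrices $X$ such that $f(X)\leq\max_Kf$ for every real valued $f$ that is, respectively, rank one convex, quasiconvex or polyconvex.

A function is \textbf{polyaffine} if it is an affine function of the minors. Such a function is affine on rank one segments. If it is nonnegative on $K$, it is nonnegative on $K^{pc}$.

\begin{defn}
A point of $M\subset\R^{m\times n}$ is \textbf{extremal} if it does not lie in the relative interior of a rank one segment contained in $M$. We write $\Extr(M)$ for the set of these points.

A \textbf{polyaffine complex} is a compact set $\{\ell_1\geq0,\dots,\ell_k\geq0\}$, where the $\ell_i$ are polyaffine. Its cells are obtained by prescribing which of the $\ell_i$ vanish.
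\end{defn}

\begin{lem}\label{lem:complex}
Let $M$ and $K$ be compact sets with $\Extr(M)\subset K$.
\begin{enumerate}
\item $M\subset K^{rc}$.
\item If $M$ is a polyaffine complex, then $M\subset K^{lc}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f$ be rank one convex, hence continuous. Among the points where $f|_M$ is maximal, take a point $X$ of largest Euclidean norm. If $X$ were interior to a rank one segment in $M$, then $f$ would be constant on that segment, and one endpoint would have larger norm. So $X\in K$, and $\max_Mf\leq\max_Kf$.

(2) We use induction on the number of $\ell_i$ that are positive at $X\in M$. If $X$ is extremal, then $X\in K$. Otherwise some rank one line meets $M$ in a compact segment with $X$ in its interior. Each $\ell_i$ that vanishes at $X$ vanishes on this line. At each endpoint some further $\ell_i$ vanishes, because the line leaves $M$ there. Both endpoints are therefore in $K^{lc}$, and so is $X$.
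\end{proof}

\begin{notation}
We list the points of $K_1$ as
\[
X_1=E_{11},\quad X_2=E_{22},\quad X_3=E_{12},\quad X_4=E_{21},\quad X_5=I,\quad X_6=0 .
\]
For $X=\left(\begin{smallmatrix}a&c\\ d&b\end{smallmatrix}\right)$, let $\lambda(X)\in\R^6$ be the unique solution of the linear system $(1,X,\det X)=\sum_i\lambda_i\,(1,X_i,\det X_i)$, namely
\begin{gather*}
\lambda_1=a-\det X,\qquad \lambda_2=b-\det X,\qquad \lambda_3=c,\qquad\lambda_4=d,\\
\lambda_5=\det X,\qquad \lambda_6=(1-a)(1-b)-c-d-cd .
\end{gather*}
These functions are polyaffine. From now on, $M$ denotes the polyaffine complex $\{\lambda_1\geq0,\dots,\lambda_6\geq0\}\subset\co K_1$.
\end{notation}

Since $\lambda_1=a(1-b)+cd$ and $\lambda_2=b(1-a)+cd$, all the $\lambda_i$ are positive on $U$. Conversely, if they are all positive, then $a=\lambda_1+\lambda_5$, $b=\lambda_2+\lambda_5$, $c$ and $d$ lie in $(0,1)$, and $X\in U$. Each $\lambda_i$ is a nonconstant harmonic polynomial, so it has no local minimum. Hence
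\begin{equation}\label{eq:int}
U=\{\lambda_1>0,\dots,\lambda_6>0\}=\inte M .
\end{equation}

For $\mu\in\R^6$ we define
\[
N(\mu)=\mu_3\mu_4+\mu_5(\mu_3+\mu_4+\mu_6),\qquad q(\m u)=N(\mu)-\mu_1\mu_2 .
\]
Expanding the determinant shows that
\begin{equation}\label{eq:q}
q(\mu)=\Big(\sum_i\mu_i\Big)\Big(\sum_i\mu_i\det X_i\Big)-\det\Big(\sum_i\mu_iX_i\Big).
\end{equation}
In particular $q(\lambda(X))=0$ for every $X$. We also set
\[
\mathcal C=\{\mu\in[0,\infty)^6\setminus\{0\}:\ q(\mu)=0\},\qquad
\pi(\mu)=\frac{\sum_i\mu_iX_i}{\sum_i\mu_i}.
\]

\begin{lem}\label{lem:quadric}
For $\mu\in\mathcal C$ we have $\lambda(\pi(\mu))=\mu/\sum_i\mu_i$, and so $\pi(\mathcal C)=M$. The map $\lambda$ sends rank one segments in $M$ to segments in $\mathcal C$. The map $\pi$ sends a segment in $\mathcal C$ whose endpoints are not proportional onto a rank one segment in $M$, and sends its relative interior onto the relative interior.
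\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:q}, and the second holds because $\lambda$ is polyaffine. For the third, note that $\pi$ is a projective map, so that we may assume that the endpoints are $\lambda(X)$ and $\lambda(Y)$ with $X\neq Y$. By \eqref{eq:q},
\[
q\big((1-s)\lambda(X)+s\lambda(Y)\big)=s(1-s)\det(X-Y),
\]
and therefore $\det(X-Y)=0$.
\end{proof}

\begin{lem}\label{lem:M}
$M=K_1^{lc}=K_1^{pc}$.
\end{lem}

\begin{proof}
The $\lambda_i$ are nonnegative on $K_1$, so $K_1^{pc}\subset M$. By lemma \ref{lem:complex}(2), it remains to show that no $X\in M\setminus K_1$ is extremal. Let $\mu=\lambda(X)$, and let $e_1,\dots,e_6$ be the standard basis of $\R^6$.

Suppose that $\mu_1\mu_2>0$. Then $N(\mu)>0$, so $\mu_i>0$ for some $i\geq3$. Since $N$ is affine in each variable separately, $q$ vanishes on the line
\[
s\mapsto\mu+s\big(\mu_2\,e_i+\partial_iN(\mu)\,e_1\big).
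\]
This line stays in $\mathcal C$ for small $|s|$. Its second coordinate is constant and positive, so distinct points on it are not proportional. By lemma \ref{lem:quadric}, $X$ is not extremal.

Suppose now that $\mu_1\mu_2=0$. Then $N(\mu)=0$, and every monomial of $q$ vanishes at $\mu$. Hence $q$ vanishes at every vector with the same support as $\mu$. As $X\notin K_1$, at least two coordinates of $\mu$ are positive. We vary one of them and apply lemma \ref{lem:quadric} again.
\end{proof}

\begin{lem}\label{lem:Mt}
For $t\geq1$, $K_t^{lc}=K_t^{pc}=M\cup[I,A_t]$. The interior of this set is $U$.
\end{lem}

\begin{proof}
The rank one segment $[E_{11},A_t]$ contains $I$. So $K_t^{lc}$ contains $K_1$ and $[I,A_t]$, and by lemma \ref{lem:M} it contains $M$.

We have $\lambda(A_t)=(1-t,0,0,0,t,0)$. Thus $\lambda_2,\dots,\lambda_6$ and $t\lambda_1+(t-1)\lambda_5$ are nonnegative on $K_t$, and hence on $K_t^{pc}$. Let $X\in K_t^{pc}\setminus M$ and $\mu=\lambda(X)$. Then $\mu_1<0$, so $\mu_5>0$. From
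\[
0\leq N(\mu)=\mu_1\mu_2\leq0
\]
we get $\mu_2=\mu_3=\mu_4=\mu_6=0$. Therefore $X=\diag(1,\mu_5)$ with $\mu_5=1-\mu_1>1$. The inequality $t\mu_1+(t-1)\mu_5\geq0$ now reads $\mu_5\leq t$, so $X\in[I,A_t]$.

Adding a segment to the closed set $M$ does not change its interior, which is $U$ by \eqref{eq:int}.
\end{proof}

\begin{rem}\label{rem:six}
The polyaffine functions on $\R^{2\times2}$ form a space of dimension six. If $K$ has at most five points, some nonzero polyaffine function vanishes on $K$, and then on $K^{pc}$. So $K^{pc}$ has empty interior.
\end{rem}

\section{A sequence of inner approximations}\label{sec:inner}

This section serves only to prove that $M=\overline U$ and to treat the case $t=1$. It is the only place where we use convex integration, in the following form.

\begin{thm}[Gromov, M\"uller and \v Sver\'ak, see {\cite[Section 3]{MS}}]\label{thm:MS}
Let $K$ be compact, and let $V_1,V_2,\dots$ be uniformly bounded open sets with $V_k\subset V_{k+1}^{lc}$ and $\sup_{X\in V_k}\dist(X,K)\to0$. Then \eqref{eq:D} has a solution for every affine $\varphi$ with $D\varphi\in V_1$.
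\end{thm}

We build the $V_k$ with a flow that preserves rank one segments. Let $L:\R^6\to\R^6$ be given by
\[
(L\mu)_1=(L\mu)_2=2\mu_3+2\mu_4+3\mu_5+\mu_6,\qquad
(L\mu)_i=\mu_1+\mu_2\quad(i\geq3).
\]
The first expression equals $\sum_{i\geq3}\partial_iN(\mu)$. It follows that $Dq(\mu)L\mu=0$, so $e^{sL}$ preserves $q$. The entries of $L$ are nonnegative and those of $L+L^2$ are positive. Hence $e^{sL}$ has positive entries for $s>0$, and it maps $\mathcal C$ into $\mathcal C\cap(0,\infty)^6$. For $s>0$ we define
\[
\Phi_s:M\to U,\quad\Phi_s(X)=\pi\big(e^{sL}\lambda(X)\big),\qquad
U_s=\{X:\ e^{-sL}\lambda(X)\in(0,\infty)^6\}.
\]

\begin{lem}\label{lem:inner}
We have $M=\overline U$. If $K=K_1$, then \eqref{eq:D} has a solution for every affine $\varphi$ with $D\varphi\in U$.
\end{lem}

\begin{proof}
As $s\to0$, $\Phi_s$ tends uniformly to the identity of $M$. This gives $M=\overline U$.

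By lemma \ref{lem:quadric}, $\Phi_s$ maps rank one segments in $M$ onto rank one segments, so lemma \ref{lem:M} gives $\Phi_s(M)\subset\Phi_s(K_1)^{lc}$. The set $U_s$ is open. If $X\in U_s$, then $\mu=e^{-sL}\lambda(X)\in\mathcal C$ and $X=\Phi_s(\pi(\mu))$. For $r>s>0$ we thus have
\[
\Phi_r(M)\subset U_s\subset\Phi_s(M)\subset\Phi_s(K_1)^{lc},
\]
where the first inclusion holds because $e^{(r-s)L}$ has positive entries.

Choose $s_1>0$ so small that $D\varphi\in U_{s_1}$, and let $s_k=s_1/k$. Put $V_1=U_{s_1}$ and
\[
V_{k+1}=\{X\in U_{s_{k+1}}:\ \dist(X,\Phi_{s_k}(K_1))<1/k\}.
\]
These are open subsets of $M$, and $V_{k+1}$ contains $\Phi_{s_k}(K_1)$. Consequently
\[
V_k\subset U_{s_k}\subset\Phi_{s_k}(K_1)^{lc}\subset V_{k+1}^{lc}.
\]
Since $\sup_{X\in V_k}\dist(X,K_1)\to0$, theorem \ref{thm:MS} applies.
\end{proof}

\section{Level curves and chords}\label{sec:chords}

In this section $\Omega\subset\R^2$ is open, the coordinates are $(x,y)$, and $w,h:\Omega\to\R$ are Lipschitz. We assume that, for some constants $\kappa>0$ and $\sigma$,
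\begin{equation}\label{eq:cone}
|w_y|\leq\kappa\,w_x,\qquad w_xh_y-w_yh_x\leq\sigma\,w_x\qquad\text{a.e. in }\Omega .
\end{equation}
By mollification, the first inequality implies that on any convex open subset of $\Omega$
\begin{equation}\label{eq:mono}
w(x',y')\geq w(x,y)\qquad\text{whenever }x'-x\geq\kappa|y'-y| .
\end{equation}

\begin{defn}
The \textbf{active set} $S$ of $w$ is the set of points of $\Omega$ that have no neighbourhood on which $w$ is constant. It is closed in $\Omega$.

The \textbf{chord} through $z=(x_0,y_0)\in\Omega$ is the connected component of $\Omega\cap\{y=y_0\}$ that contains $z$.
\end{defn}

The set $S$ may have a subset of positive measure on which $\nabla w=0$, and there \eqref{eq:cone} says nothing about $h$. The next lemma controls $h$ at \emph{every} point of $S$.

\begin{lem}\label{lem:curve}
Let $z_0=(x_0,y_0)\in S$. There are $r>0$ and a $\kappa$-Lipschitz function $\gamma$ on $J=[y_0-r,y_0+r]$, with $\gamma(y_0)=x_0$, such that:
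\begin{enumerate}
\item $(\gamma(y),y)\in S$ and $w(\gamma(y),y)=w(z_0)$ for all $y\in J$.
\item The function $y\mapsto h(\gamma(y),y)-\sigma y$ is nonincreasing on $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $r$ so that $Q=\{|x-x_0|<4\kappa r,\ |y-y_0|<2r\}$ has its closure in $\Omega$. Let $Z\subset Q$ be a Borel set that contains the points where $w$ or $h$ is not differentiable, where \eqref{eq:cone} fails, or where $\nabla w=0$, and such that $\nabla w=0$ a.e.\ on $Z$. The coarea formula gives
\[
\int_\R\mathcal H^1(Z\cap\{w=c\})\,dc=\int_Z|\nabla w|=0 .
\]
We call $c$ \emph{regular} if $\mathcal H^1(Z\cap\{w=c\})=0$ and $Q\cap\{w=c\}$ has zero area. Almost every $c$ is regular. On each small disc around $z_0$, the values of $w$ fill a nondegenerate interval. So there are points $z_k=(x_k,y_k)\to z_0$ with regular values $c_k=w(z_k)$. We may assume that $|x_k-x_0|<\kappa r$ and $|y_k-y_0|<r$.

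Let $y\in J$. By \eqref{eq:mono},
\[
w(x_k-\kappa|y-y_k|,\,y)\leq c_k\leq w(x_k+\kappa|y-y_k|,\,y),
\]
and both points are in $Q$. Hence there is $\gamma_k(y)$ with
\[
w(\gamma_k(y),y)=c_k,\qquad|\gamma_k(y)-x_k|\leq\kappa|y-y_k| .
\]
If two points of $Q\cap\{w=c_k\}$ satisfied $x'-x>\kappa|y'-y|$, then \eqref{eq:mono} would force $w=c_k$ near their midpoint. This is impossible for a regular value, so $\gamma_k$ is $\kappa$-Lipschitz. Its graph lies in $S$, again because $Q\cap\{w=c_k\}$ has zero area.

For a.e.\ $y\in J$, the function $\gamma_k$ is differentiable at $y$ and $(\gamma_k(y),y)\notin Z$. At such points $w_x>0$, and the chain rule gives $\gamma_k'=-w_y/w_x$ and
\[
\frac{d}{dy}\,h(\gamma_k(y),y)=\frac{w_xh_y-w_yh_x}{w_x}\leq\sigma .
\]
So (2) holds for $\gamma_k$. A subsequence of the $\gamma_k$ converges uniformly, and its limit has all the required properties.
\end{proof}

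\begin{thm}[Removal rule]\label{thm:chord}
Assume \eqref{eq:cone}, and assume that $h_x=0$ a.e.\ on $\{\nabla w=0\}$. Let $z\in\Omega$ be a point where $h$ is differentiable, with
\[
h_x(z)=0,\qquad h_y(z)>\sigma .
\]
Then the chord through $z$ does not meet $S$. In particular, $w$ is constant on that chord.
\end{thm}

\begin{proof}
Write $z=(x_0,y_0)$, and suppose that the chord meets $S$. Let $z_1$ be a point of $S$ on the chord that is nearest to $z$, and let $\gamma$ be given by lemma \ref{lem:curve} at $z_1$. For $y>y_0$ close to $y_0$,
\begin{equation}\label{eq:slope}
h(\gamma(y),y)-h(z_1)\leq\sigma\,(y-y_0).
\end{equation}

If $z_1=z$, the left hand side is $h_y(z)(y-y_0)+o(y-y_0)$, because $\gamma$ is Lipschitz and $h_x(z)=0$. This contradicts $h_y(z)>\sigma$.

If $z_1\neq z$, then $w$ takes the constant value $c=w(z_1)$ on $[z,z_1]$ and on a neighbourhood of $z$. For $|y-y_0|<\rho$, with $\rho$ small, the horizontal segment from $(x_0,y)$ to $(\gamma(y),y)$ is nondegenerate and lies in $\Omega$, and $w=c$ at both of its ends. By monotonicity in $x$, $w=c$ on the whole segment. The interiors of these segments fill an open set on which $\nabla w=0$, and hence $h_x=0$ a.e. By Fubini's theorem and continuity,
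\[
h(\gamma(y),y)=h(x_0,y)\qquad\text{for all }|y-y_0|<\rho .
\]
Now \eqref{eq:slope} becomes $h(x_0,y)-h(z)\leq\sigma(y-y_0)$, which again contradicts $h_y(z)>\sigma$.
\end{proof}

\begin{cor}\label{cor:dichotomy}
Let $\Omega$ be connected, and let $w,h$ be Lipschitz. Suppose that at almost every point one of the following holds:
\begin{enumerate}
\item[(a)] $\nabla w=0$, $\ h_x=0$ and $|h_y|>\sigma$.
\item[(b)] $w_x>0$, $\ |w_y|\leq\kappa w_x$ and $|w_xh_y-w_yh_x|\leq\sigma w_x$.
\end{enumerate}
Then either \textup{(a)} holds a.e.\ in $\Omega$, or \textup{(b)} holds a.e.\ in $\Omega$.
\end{cor}

\begin{proof}
Both $(w,h)$ and $(w,-h)$ satisfy the hypotheses of theorem \ref{thm:chord}. So, for almost every point where (a) holds, the chord through that point lies in $O=\Omega\setminus S$. If (a) holds on a set of positive measure, then $O$ is not empty. Since (a) holds a.e.\ in $O$, the points whose chord lies in $O$ are dense in $O$.

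Suppose that $O\neq\Omega$. As $\Omega$ is connected, there is $z_0\in S\cap\overline O$. The curve of lemma \ref{lem:curve} through $z_0$ lies in $S$, and it meets the chord through every point close to $z_0$. This is a contradiction. Hence $O=\Omega$, and (a) holds a.e.
\end{proof}

\section{Removing points and layers}\label{sec:layers}

For the set $K_t$, one application of the rule is enough.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (2) follow from \eqref{eq:chain} and lemmas \ref{lem:Mt} and \ref{lem:inner}.

Let $t>1$, let $D\varphi\in U$ a.e., and suppose that $u=(u_1,u_2)$ solves \eqref{eq:D}. Put $w=x-u_1$ and $h=u_2$. The possible values of the gradients are:
\[
\begin{array}{c|cccc|cc}
Du&0&E_{12}&E_{21}&E_{22}&E_{11}&A_t\\ \hline
\nabla w&(1,0)&(1,-1)&(1,0)&(1,0)&(0,0)&(0,0)\\
\nabla h&(0,0)&(0,0)&(1,0)&(0,1)&(0,0)&(0,t)\\
w_xh_y-w_yh_x&0&0&0&1&0&0
\end{array}
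\]
Thus \eqref{eq:cone} holds with $\kappa=\sigma=1$, and $h_x=0$ a.e.\ on $\{\nabla w=0\}$. By theorem \ref{thm:chord}, $x-u_1$ is constant on the chord through any point where $Du=A_t$. The endpoints of that chord lie on $\partial\Omega$, so $x-\varphi_1$ takes the same value at both.

On the other hand, $\partial_x\varphi_1<1$ a.e. So, for a.e.\ $y$, the function $x-\varphi_1$ is strictly increasing on every chord at height $y$. We conclude that $\{Du=A_t\}$ is a null set.

The other five matrices of $K_t$ are singular, while the determinant is positive on $U$. Since $u=\varphi$ on $\partial\Omega$, we get the contradiction
\[
0=\int_\Omega\det Du=\int_\Omega\det D\varphi>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Let $K$ consist of the matrices whose upper left $2\times2$ block is in $K_2$, and whose other entries are $0$ or $1$. We can first laminate within the block, and then change the other entries one at a time. This gives $K^{lc}\supset K_2^{lc}\times[0,1]^{mn-4}$. Polyconvex functions of the block, and affine functions, show that $K^{pc}\subset K_2^{pc}\times[0,1]^{mn-4}$. So all the hulls agree, and their interior is $U\times(0,1)^{mn-4}$.

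Suppose that $u$ solves \eqref{eq:D} with $D\varphi$ in this interior a.e. Restrict $(u_1,u_2)$ to the planes parallel to the first two coordinate axes. On almost every such plane that meets $\Omega$, we obtain a contradiction with theorem \ref{thm:main}(3).

Finally, the function
\[
F_1(X)=\sum_{i,j}(X_{ij}^2-X_{ij})-X_{11}X_{22}
\]
is strictly convex and vanishes on $K$. Hence it is negative on $\co K\setminus K$, and $K\subset\partial\co K$. Let $F_2+1$ be the gauge of $\co K$ with respect to an interior point, so that $\{F_2=0\}=\partial\co K$. Then $K=\{F_1=F_2=0\}$, and both functions are negative on $\inte\co K\supset\inte K^{qc}$.
\end{proof}

For theorem \ref{thm:rigid} we remove a whole layer of points at each step. From here on, $e_1,\dots,e_n$ is the standard basis of $\R^n$, and $m,n\geq 2$.

\begin{defn}\label{defn:removable}
A \textbf{test} for a nonempty finite set $T\subset\R^{m\times n}$ is a triple $(e,i,i')$, formed by a vector $e\in\R^n$ and two row indices, such that every $Y\in T$ satisfies
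\[
Y_{i1}=Y_{i'1}=(Ye)_i=0,\qquad|(Ye)_{i'}|\geq1 .
\]
The set $T$ is \textbf{removable} if it has finitely many tests whose vectors $e$, together with $e_1$, span $\R^n$.
\end{defn}

\begin{example}\label{ex:pair}
The pair $T=\{E_{22},-E_{22}\}$ is removable. The tests are $(e_2,1,2)$, and $(e_2+e_k,1,2)$ for $3\leq k\leq n$. Clearly $0\in T^{lc}$.
\end{example}

\begin{example}\label{ex:tartar}
Let $m+n\geq5$. If $m\geq3$ put $H=E_{31}$, and otherwise put $H=E_{13}$. We identify $(\alpha,\beta)\in\R^2$ with $\alpha E_{22}+\beta H$, and define
\[
T=\{(-1,-3),\ (-3,1),\ (1,3),\ (3,-1)\}.
\]

\emph{$T$ is removable.} If $H=E_{31}$, the tests of example \ref{ex:pair} work. If $H=E_{13}$, we replace the test $(e_2+e_3,1,2)$ by $(e_3,2,1)$.

\emph{$T$ is rigid.} Let $Dv=\alpha E_{22}+\beta H\in T$ a.e.\ on a ball. Then $\nabla v_2=\alpha e_2$, so $\alpha$ depends only on $x_2$. In the same way $\beta$ depends only on $x_1$, or only on $x_3$. On $T$, each of $\alpha$ and $\beta$ determines the other, so both are constant.

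\emph{$0\in T^{rc}$.} Consider the union of the square $[-1,1]^2$ with the four arms
\[
\{-1\}\times[-3,1],\quad[-3,1]\times\{1\},\quad\{1\}\times[-1,3],\quad[-1,3]\times\{-1\}.
\]
Each corner of the square is interior to one arm, so all the extremal points of the union are in $T$. We apply lemma \ref{lem:complex}(1).
\end{example}

We write $X<Y$ if $X_{ij}<Y_{ij}$ for all $i,j$. A sequence $B_1,B_2,\dots$ of matrices is \textbf{expanding} if each $B_j$ is either larger than all the previous terms or smaller than all of them.

\begin{lem}\label{lem:layers}
Let $T$ be removable, and let $B_1,B_2,\dots$ be expanding. There are numbers $R_j>0$ such that the layers $T_j=B_j+R_jT$ have the following properties.
\begin{enumerate}
\item The layers are pairwise disjoint, and $K=\bigcup_jT_j$ is discrete.
\item If $u$ is Lipschitz on a connected open set and $Du\in K$ a.e., then there is a single index $j$ such that $Du\in T_j$ a.e.
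\end{enumerate}
\end{lem}

\begin{proof}
Every matrix in $T_j$ will have the same $(i,1)$ entry as $B_j$, where $i$ is the first index of any test. These entries are distinct for distinct $j$, so the layers will be disjoint.

Suppose that $R_1,\dots,R_{j-1}$ have been chosen. For each of the given tests $(e,i,i')$, consider the finitely many matrices $Y=X-B_j$ with $X\in T_1\cup\dots\cup T_{j-1}$. Their entries $Y_{i1}$ are nonzero and have a common sign $\varepsilon$, since the sequence is expanding. So there are $\kappa_j,\sigma_j>0$ such that, for all these tests and matrices,
\begin{equation}\label{eq:const}
|(Ye)_i|\leq\kappa_j|Y_{i1}|,\qquad
\big|Y_{i1}(Ye)_{i'}-(Ye)_iY_{i'1}\big|\leq\sigma_j|Y_{i1}| .
\end{equation}
These constants do not involve $R_j$. We take $R_j>\sigma_j$, and so large that $T_j$ misses the ball of radius $j$ around $0$. This is possible because $0\notin T$, and it gives (1).

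It suffices to prove (2) on a ball. Since $Du$ is bounded, $Du\in T_1\cup\dots\cup T_j$ a.e.\ for some $j$. By induction on $j$, we only need to show that for $j\geq2$ the indicator function $\chi$ of $\{Du\in T_j\}$ is a.e.\ constant.

Let $v(x)=u(x)-B_jx$, and let $(e,i,i')$ be one of the tests. The vectors $e_1$ and $e$ are independent, since $Y_{i'1}=0\neq(Ye)_{i'}$ for $Y\in T$. On a plane parallel to both, define
\[
w(x,y)=\varepsilon\,v_i(z+xe_1+ye),\qquad h(x,y)=v_{i'}(z+xe_1+ye).
\]
The slice of the ball by this plane is convex. For almost every such plane, at almost every point of the slice, $u$ is differentiable and $Du\in T_1\cup\dots\cup T_j$. Where $Du\in T_j$, definition \ref{defn:removable} gives $\nabla w=0$, $h_x=0$ and $|h_y|\geq R_j>\sigma_j$. This is case (a) of corollary \ref{cor:dichotomy}. Where $Du$ is in an earlier layer, \eqref{eq:const} gives case (b). Hence $\chi$ is a.e.\ constant on almost every slice.

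It follows that the distributional derivatives of $\chi$ along $e_1$ and $e$ vanish. These directions span $\R^n$ as the test varies, so $\chi$ is constant.
\end{proof}

\begin{lem}\label{lem:boxes}
There is an expanding sequence $B_1,B_2,\dots$ in $\R^{m\times n}$ such that every bounded set is contained in $\{B_1,\dots,B_j\}^{lc}$ for some $j$.
\end{lem}

\begin{proof}
Take bases $a_1,\dots,a_m$ of $\R^m$ and $b_1,\dots,b_n$ of $\R^n$ whose vectors have all their coordinates close to $1$. The rank one matrices $a_i\otimes b_j$ form a basis $C_0,\dots,C_{p-1}$ of $\R^{m\times n}$, with $p=mn$. The parallelotope
\[
P=\Big\{\sum_{k=0}^{p-1}s_k2^kC_k:\ |s_k|\leq1\Big\}
\]
is a neighbourhood of $0$, and it is the lamination convex hull of its vertices.

If the coordinates are close enough to $1$, every entry of the vertex $\sum_k\pm2^kC_k$ is within $1/4$ of the odd integer $\sum_k\pm2^k$. These integers are distinct. So the vertices of $P$ come in pairs $\pm W$, where the matrices $W$ form a chain for $<$ and have entries in $[3/4,2^p]$.

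Let $\rho=2^{p+1}$. The vertices with positive entries of $P,\rho P,\rho^2P,\dots$ then form a single chain $0<W_1<W_2<\cdots$. The sequence $W_1,-W_1,W_2,-W_2,\dots$ is expanding, and the sets $\rho^lP$ exhaust $\R^{m\times n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $B_j$ be the sequence of lemma \ref{lem:boxes}.

(1) Apply lemma \ref{lem:layers} to the pair of example \ref{ex:pair}. Each $B_j$ is the midpoint of a rank one segment with endpoints in $K$, so $K^{lc}=\R^{m\times n}$. Let $u$ solve \eqref{eq:D} with $\varphi$ affine. On each component of $\Omega$, $Du$ stays in one layer $T_j$, so $\partial_1u=B_je_1$ is constant. Thus $u-\varphi$ is affine on each maximal segment of $\Omega$ parallel to $e_1$, and it vanishes at both ends. Hence $u=\varphi$ and $D\varphi\in K$.

(2) Apply lemma \ref{lem:layers} to the set of example \ref{ex:tartar}. A Lipschitz solution on a connected open set has its gradient in one layer. That layer is rigid, so the solution is affine. Since $B_j\in T_j^{rc}$, and rank one convex hulls are closed under lamination,
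\[
\{B_1,\dots,B_j\}^{lc}\subset(T_1\cup\dots\cup T_j)^{rc}.
\]
By lemma \ref{lem:boxes}, these sets eventually contain any given bounded set. The finite sets $T_1\cup\dots\cup T_j$ are rigid, because they are subsets of $K$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

\subsection{On the existence of minimizers}
For scalar problems with affine boundary data, the infimum is attained when the convex envelope of the integrand is affine near the boundary gradient, under the usual growth conditions (\cite{Cel,Fri}). The analogous statement for maps is false. Consider the polynomial
\[
W(X)=\prod_{A\in K_2}|X-A|^2\qquad\text{on }\R^{2\times2}.
\]
Its quasiconvex envelope is nonnegative and vanishes on $K_2$, so it vanishes on the open set $U\subset K_2^{qc}$. Let $\varphi$ be affine with $D\varphi\in U$. By Dacorogna's formula for the envelope (\cite{Dac}), the infimum of $\int_\Omega W(Du)$ among maps with boundary values $\varphi$ is zero. A minimizer would solve \eqref{eq:D}. By theorem \ref{thm:main}, there is none, for any such $\varphi$ and on any domain.

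\subsection{Further questions}
Our results settle \eqref{eq:Q} for all $m,n\geq2$. We do not know the answers to the following finer questions.
\begin{enumerate}
\item Is there a finite \emph{rigid} set of $2\times2$ matrices whose rank one convex hull has interior points? The set $K_t$ has rank one connections, and theorem \ref{thm:rigid}(2) leaves out exactly this dimension. A removable set of $2\times2$ matrices lies on a rank one line, so a different removal rule would be needed.
\item Does \eqref{eq:Q}, with $K^{rc}$ in place of $K^{qc}$, hold for compact $K$ if $K^{rc}$ is the closure of a connected open set? The hull of $K_t$ has an arm that is not in the closure of its interior. Theorem \ref{thm:rigid}(1) shows that the answer is negative for unbounded closed sets.
\item Is there an open set of $k$-point configurations, for some $k$, on which the conclusion of theorem \ref{thm:main}(3) persists for the interior of the rank one convex hull, with that interior nonempty? Our examples depend on several points sharing a row.
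\end{enumerate}

\end{document}
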